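# Variable Separability in Linear Real Arithmetic and Rado's Theorem for Vectors

Claude

*Autonomous unpublished manuscript*

## Abstract

A formula is decomposable if it defines a finite union of Cartesian products, and Mayorov proved that this is coNP-complete to decide in linear real arithmetic (LRA). We solve the two-sided problem behind approximate and conditional decomposition: given LRA formulas $\varphi,\psi$ and a partition of their variables, does some finite union of products of *arbitrary* sets contain $\varphi$ and avoid $\psi$? We prove that this problem is decidable and $\mathsf{coNP}^{\mathrm{PosSLP}}$-complete. Whenever a separator exists, one can be computed that inspects only signs and binary digits of linear forms.

Both results follow from an extension of Rado's 1933 theorem on partition regular equations to systems whose unknowns are vectors and whose coefficients are arbitrary matrices. Such a system has a monochromatic solution under every finite coloring exactly when it has a solution in matrices with a common column basis. It also follows that finiteness of the chromatic number of a semilinear hypergraph is decidable.

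## 1 Introduction

A join in a constraint database pairs up tuples according to a logical formula. If the formula defines a finite union of Cartesian products, the join is cheap: each relation is filtered on its own, and the results are multiplied out. Few formulas have this shape exactly. A query, however, often has slack. Integrity constraints exclude some pairs, and on other pairs either answer is acceptable. We determine when this slack suffices.

### 1.1 Variable separability

**Example 1.1.** Suppose that the timestamps $x,y$ being compared always differ by at most 10. A pair must be reported if $x\ge y+1$ and must not be reported if $x\le y$. The two requirements are
$$\varphi:=1\le x-y\le10,\qquad \psi:=-10\le x-y\le0 .$$
Label each timestamp by its integer part modulo 21. The difference $\lfloor x\rfloor-\lfloor y\rfloor$ lies in $[1,10]$ under $\varphi$ and in $[-10,0]$ under $\psi$, so the labels decide the query. No Boolean combination of one-variable LRA formulas does so, because it is constant on $(N,\infty)^2$ for large $N$. ∎

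Let $\Pi=\{X_1,\dots,X_k\}$ be a partition of the free variables of $\varphi$ and $\psi$. A *$\Pi$-product* is a set $A_1\times\dots\times A_k$ with arbitrary $A_i\subseteq\mathbb R^{X_i}$. We call $\varphi,\psi$ *$\Pi$-separable* if some finite union of $\Pi$-products contains all models of $\varphi$ and no model of $\psi$. This notion covers three questions.

- For $\psi=\neg\varphi$, it is $\Pi$-decomposability (Section 2.1).
- For the pair $\gamma\wedge\varphi$, $\gamma\wedge\neg\varphi$, it is decomposability under the constraint $\gamma$.
- In general, it asks for a decomposed approximation of $\varphi$ that avoids a given region.

### 1.2 History

Variable independence for first-order constraints was studied by Libkin [15] and by Cosmadakis, Kuper and Libkin [7]. Veanes et al. [22] brought monadic decomposition to SMT. Decomposability is coNP-complete for quantifier-free Presburger arithmetic [11] and for quantifier-free LRA, as shown by Mayorov [16] and by Bergsträßer et al. [4]. Separability has been studied for semilinear subsets of $\mathbb N^d$ [18] and for automatic relations [2]. In those works the factors of the separator must be recognizable sets.

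With arbitrary factors, separability belongs to Ramsey theory. Rado [17] characterized the linear systems that have a monochromatic solution under every finite coloring of the positive integers. Deuber [8] described the structure of these solutions, and Hindman and Leader [13] treated inequalities. Byszewski and Krawczyk [6] extended Rado's theorem to commutative coefficient rings and their modules. For vector unknowns, Bergelson, Johnson and Moreira [3] gave a sufficient condition. We know of no earlier characterization or decision procedure for arbitrary matrix coefficients. For semilinear graphs, Tomon [21] bounded the growth of the chromatic number.

### 1.3 Motivation

Arbitrary factors are the right notion for query evaluation. By compactness, $\varphi,\psi$ are separable exactly when a bounded number of labels suffices on every finite database, even if the labels may depend on the data.

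The known algorithms for decomposability do not address this problem. They test whether a definable equivalence relation has finite index, whereas separability is a coloring problem with no canonical solution. As Example 1.1 shows, the colors need not be definable in LRA. The reduction to binary partitions used in [16] also fails. The formulas $x=y=z$ and $x<y<z$ are separable for every binary partition, by an equality within one block. They are inseparable for the partition into singletons, since some color class has three points.

### 1.4 Contributions

Our first result determines the complexity of separability. PosSLP is the problem of deciding the sign of an integer given by a straight-line program.

**Theorem 1.2.** *Given existential LRA formulas $\varphi,\psi$ and a partition $\Pi$, it is $\mathsf{coNP}^{\mathrm{PosSLP}}$-complete to decide $\Pi$-separability. Hardness holds for quantifier-free formulas.*

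The problem therefore lies in PSPACE. It is not in coNP unless $\mathrm{PosSLP}\in\mathsf{NP}\cap\mathsf{coNP}$.

Next we show that one explicit family of labelings is as powerful as all labelings together. A labeling is *digital* if it records finitely many signs, binary exponents modulo $q$, and binary digit blocks modulo $q$ of rational affine forms (Section 2.3). The label of a rational tuple is then computable in polynomial time.

**Theorem 1.3.** *If $\varphi,\psi$ are $\Pi$-separable, then they are separated by digital labelings, and such labelings can be computed.*

Both theorems rest on an extension of Rado's theorem. The *column basis* of a matrix is the submatrix of those columns that are not in the span of the columns to their left. A row is *positive* if it has a nonzero entry and the first such entry is positive.

**Theorem 1.4 (Rado's theorem for vectors).** *Let $A_1,\dots,A_k$ be integer $m\times d$ matrices. The following are equivalent, and decidable.*

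1. *Every finite coloring of $\mathbb N_{\ge1}^d$ has vectors $x_1,\dots,x_k$ of one color with $\sum_i A_ix_i=0$.*
2. *For some $n$ there are matrices $X_1,\dots,X_k\in\mathbb Q^{d\times n}$ with $\sum_iA_iX_i=0$, whose rows are all positive, and which all have the same column basis.*

For $d=1$, group the indices $i$ by the position of the leading entry of $X_i$. Condition 2 then says that the columns $A_i$ in each group sum to an element of the span of the earlier groups. This is Rado's columns condition.

Theorem 3.4 below also allows inequalities and Boolean connectives. It yields the following result.

**Corollary 1.5.** *Given an LRA formula defining the edges of a hypergraph on $\mathbb R^d$, it is decidable whether the chromatic number is finite. If it is finite, there is a proper digital coloring.*

### 1.5 Organization

Section 2 fixes notation. Section 3 proves the characterization and derives the algorithms. Section 4 proves the lower bound, and Section 5 lists open problems. Appendix A proves the Ramsey theorem used in Section 3.

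## 2 Preliminaries

### 2.1 Definitions and notation

LRA is the theory of $(\mathbb R,+,<,0,1)$, with rational coefficients written in binary. It has effective quantifier elimination, and $\mathbb Q$ is an elementary substructure of $\mathbb R$. We write $[n]=\{1,\dots,n\}$. All labelings and colorings have finite range.

Labelings $c_i$ of $\mathbb R^{X_i}$ *separate* $\varphi,\psi$ if there are no models $a\models\varphi$ and $b\models\psi$ with $c_i(a_{X_i})=c_i(b_{X_i})$ for all $i$. Such labelings exist exactly when $\varphi,\psi$ are $\Pi$-separable. Given a separator, label a point by the factors that contain it. Given labelings, take the products of label classes that meet $\varphi$.

For $\psi=\neg\varphi$ we recover the known description of decomposability (see [7, 15]). If $\varphi$ is a finite union of products, then it has finitely many distinct fibers over each block. All of them occur at rational points, since $\mathbb Q\preceq\mathbb R$. The sets of points with a given fiber are therefore definable, and $\varphi$ is a union of products of these sets.

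**Complexity theory.** PosSLP asks whether a straight-line program over $1,+,-,\times$ outputs a positive integer. It lies in PSPACE. Polynomially many exact rational operations and sign tests can be simulated in $\mathsf P^{\mathrm{PosSLP}}$, by storing programs for numerators and denominators [1].

### 2.2 Algebraic definitions

We order row vectors lexicographically, so the sign of a row is the sign of its first nonzero entry. Let $\mathcal E_n$ be the set of rational matrices with $n$ columns that are in reduced row echelon form and have no zero rows. We include the matrix with no rows. The set of pivot positions of $R\in\mathcal E_n$ is $\operatorname{piv}(R)$.

We use three elementary facts. In the last two, $S\in\mathcal E_N$ has $n$ rows and pivots $s_1<\dots<s_n$.

- **(E1)** Every rational matrix $X$ with $n$ columns factors as $X=BR$, where $B$ is its column basis and $R\in\mathcal E_n$.
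- **(E2)** For every row $w\in\mathbb Q^n$, the rows $w$ and $wS$ have the same sign.
- **(E3)** If $R\in\mathcal E_n$, then $RS\in\mathcal E_N$ and $\operatorname{piv}(RS)=\{s_l: l\in\operatorname{piv}(R)\}$.

Fact (E1) is Gaussian elimination. For (E2) and (E3), note that entry $s_l$ of $wS$ is $w_l$, and that $wS$ vanishes before position $s_l$ if $w$ vanishes before position $l$.

### 2.3 Theory-specific definitions

A *homogeneous formula* $\Theta(z_1,\dots,z_D)$ is a Boolean combination of atoms $h(z)<0$, $h(z)=0$ and $h(z)>0$, where $h$ is a rational linear form. For a matrix $Z$ with $D$ rows, $h(Z)$ is the corresponding combination of its rows. We say that $Z$ *solves* $\Theta$ if $\Theta$ is true when each $h(Z)$ is given its lexicographic sign. For a tuple $I$ of indices, $z_I$ is the corresponding subtuple, and $Z_I$ is the corresponding matrix of rows.

For $y\ne0$ let $\nu(y)=\lfloor\log_2|y|\rfloor$. A *feature* on $\mathbb R^d$ is one of the functions
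$$\operatorname{sign}\ell(x),\qquad \nu(\ell(x))\bmod q,\qquad \big\lfloor \ell'(x)/2^{\nu(\ell(x))}\big\rfloor\bmod q .$$
Here $\ell,\ell'$ are rational linear forms and $q\ge1$. The last two functions take a default value when $\ell(x)=0$.

A coloring is *digital* if it is a finite list of features. For formulas with constants we evaluate features at $(1,x)$, which amounts to allowing affine forms. Example 1.1 uses the third kind of feature with $\ell=1$.

## 3 Upper bounds

We first restate separability as a question about monochromatic solutions (Section 3.1). We then introduce two finite certificates of inseparability (Section 3.2) and prove them sound and complete (Sections 3.3 and 3.4). Sections 3.5 and 3.6 derive the algorithms.

### 3.1 Reduction to a regularity problem

**Definition 3.1.** A *paired formula* is a homogeneous formula $\Theta$ together with a finite set $\mathcal P$ of pairs $(I,J)$ of index tuples of equal length. A *coloring* $c$ for it colors $\mathbb R^d$ for each length $d$ that occurs. A solution $z$ of $\Theta$ is *matched* if $c(z_I)=c(z_J)$ for all $(I,J)\in\mathcal P$. The paired formula is *regular* if every coloring admits a matched solution.

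**Lemma 3.2.** *From existential $\varphi,\psi$ and $\Pi$ one can compute in polynomial time a paired formula that is regular if and only if $\varphi,\psi$ are not $\Pi$-separable. A digital coloring without matched solutions yields separating digital labelings.*

*Proof.* Write $\varphi$ and $\psi$ on disjoint copies $a,b$ of the variables, and make their existential variables free and distinct. Multiply every constant term by a new variable $u$. Let $\Theta$ be the conjunction of the two resulting formulas with $u>0$. For each $i$, pair $(u,a_{X_i})$ with $(u,b_{X_i})$.

If a coloring $c$ has no matched solution, then the labelings $c_i(x)=c(1,x)$ separate $\varphi,\psi$. Conversely, let $c_1,\dots,c_k$ be separating labelings. For $u>0$, color $(u,x)$ by the list of all $c_i(x/u)$ of the appropriate dimension, and give the other points one further color. Dividing a matched solution by $u$ would produce models of $\varphi$ and $\psi$ with equal labels. ∎

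### 3.2 Witnesses and stable spaces

Our first certificate is a solution in matrices. Its columns should be thought of as orders of magnitude, from the largest to the smallest.

**Definition 3.3.** A *witness* for $(\Theta,\mathcal P)$ is a rational matrix $Z$ that solves $\Theta$ and such that $Z_I$ and $Z_J$ have the same column basis for all $(I,J)\in\mathcal P$.

For instance, pair $(z_1,z_2)$ with $(z_2,z_3)$ in the formula $z_1>z_2>z_3$. The $3\times3$ identity matrix is a witness. The underlying Ramsey statement is that shift graphs have unbounded chromatic number.

Having a given column basis is a nonlinear condition. The second certificate linearizes it by using a whole space of matrices. A *profile* consists of:

- a number $n\le D$;
- a sign $s_h\in\{-1,0,1\}$ for each form $h$ in $\Theta$, such that these signs make $\Theta$ true;
- a position $\lambda_h\in[n]$ for each $h$ with $s_h\ne0$;
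- a set $\pi_I\subseteq[n]$ for each tuple $I$ occurring in $\mathcal P$, with $|\pi_I|=|\pi_J|$ for $(I,J)\in\mathcal P$.

The profile defines the space $L_0$ of all $Z\in\mathbb Q^{D\times n}$ that satisfy two linear conditions.

- **(L1)** If $s_h=0$, then $h(Z)=0$. Otherwise $h(Z)$ vanishes before position $\lambda_h$.
- **(L2)** For $(I,J)\in\mathcal P$, the columns of $Z_I$ at positions $\pi_I$ form the same matrix as the columns of $Z_J$ at positions $\pi_J$.

A matrix is *strict* if entry $\lambda_h$ of $h(Z)$ has sign $s_h$ whenever $s_h\neq0$. For a subspace $L\subseteq L_0$ put
$$F_{I,l}(L)=\operatorname{span}\{\text{column } l' \text{ of } Z_I : Z\in L,\ l'\in\pi_I,\ l'<l\}.$$
We call $L$ *stable* if, for all $Z\in L$, all $I$ and all $l\notin\pi_I$, column $l$ of $Z_I$ lies in $F_{I,l}(L)$.

**Theorem 3.4 (Characterization).** *For a paired formula, the following are equivalent.*

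- *(a) It is regular.*
- *(b) Every digital coloring admits a matched solution.*
- *(c) Some profile has a stable space containing a strict matrix.*
- *(d) It has a witness.*
- *(e) Every coloring admits a matched solution in integers.*

The implications (e)⇒(a)⇒(b) are immediate. We prove (c)⇒(d)⇒(e) in Section 3.3 and (b)⇒(c) in Section 3.4.

### 3.3 Soundness

**Lemma 3.5.** *Condition (c) implies condition (d).*

*Proof.* Let $Z^1,\dots,Z^r$ span a stable space, with $Z^1$ strict. Form $Z$ by listing the first columns of $Z^1,\dots,Z^r$, then their second columns, and so on. By (L1) and the strictness of $Z^1$, each $h(Z)$ has sign $s_h$. Hence $Z$ solves $\Theta$.

Call a column of $Z_I$ *marked* if it comes from a position in $\pi_I$. By stability, every unmarked column lies in the span of the marked columns to its left. So $Z_I$ has the same column basis as its submatrix of marked columns. By (L2), this submatrix is the same for $I$ and $J$ whenever $(I,J)\in\mathcal P$. ∎

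To turn a witness into a matched solution, we use a version over $\mathbb Q$ of the Graham–Leeb–Rothschild theorem [10]. It is closely related to Leeb's Ramsey theorem for Deuber's sets [14], and we claim no novelty for it.

**Theorem 3.6 (Echelon Ramsey theorem).** *Let $\mathcal R\subseteq\mathcal E_n$ be finite and let $\kappa\ge1$. There are $N$ and a finite set $\mathcal S\subseteq\mathcal E_N$ of matrices with $n$ rows with the following property. For every $\kappa$-coloring $\chi$ of $\mathcal E_N$ there is $S\in\mathcal S$ such that, for $R\in\mathcal R$, the color $\chi(RS)$ depends only on the number of rows of $R$.*

*Proof.* See Appendix A. ∎

**Lemma 3.7.** *Condition (d) implies condition (e).*

*Proof.* Let $Z$ be a witness with $n$ columns, and let $c$ be a coloring with $\kappa_0$ colors. Use (E1) to write $Z_I=B_IR_I$ for each of the $p$ tuples $I$ occurring in $\mathcal P$. Apply Theorem 3.6 to the matrices $R_I$ with $\kappa=(\kappa_0+1)^p$, and obtain $N$ and $\mathcal S$.

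Let $t=Q\cdot(M^{N-1},\dots,M,1)^{\mathrm T}$. Here $Q>0$ is a common denominator for all matrices $ZS$ with $S\in\mathcal S$. The integer $M$ is chosen so large that the number $h(Z)St$ has the lexicographic sign of the row $h(Z)S$, for all forms $h$ in $\Theta$ and all $S\in\mathcal S$. By (E2), every vector $ZSt$ is then an integer solution of $\Theta$.

Color $T\in\mathcal E_N$ by the list
$$\chi(T)=\big(c(B_ITt)\big)_I,$$
with a dummy entry wherever the product is undefined. Let $S\in\mathcal S$ be given by Theorem 3.6, and put $z=ZSt$.

For $(I,J)\in\mathcal P$ we have $B_I=B_J$, so $R_I$ and $R_J$ have equally many rows. Therefore $\chi(R_IS)=\chi(R_JS)$. Comparing the entries indexed by $I$ gives
$$c(z_I)=c(B_IR_ISt)=c(B_IR_JSt)=c(B_JR_JSt)=c(z_J).\qquad∎$$

### 3.4 Completeness

Rado's proof for scalars reads off the leading digit of each unknown. For vectors we must also read the digits of one coordinate at the scale of a much smaller coordinate. The reading must be linear, and it must depend only on colors.

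We obtain such a reading from fractional parts, which ignore everything far above the chosen scale. Coloring by fractional parts is a classical device (see Straus [20]), and our use of ultrapowers follows the nonstandard approach to partition regularity (see [9]).

Assume (b), and enumerate the countably many features. For each $N$, choose a solution that is matched for the first $N$ features. In a nonprincipal ultrapower ${}^*\mathbb R$ of $\mathbb R$, this sequence defines a solution $z\in{}^*\mathbb R^D$ of $\Theta$ such that
$$z_I\text{ and }z_J\text{ agree on every feature, for all }(I,J)\in\mathcal P.\tag{1}$$
We write $\operatorname{st}$ for the standard part of a finite element. Two nonzero elements have the same *scale* if their ratio is finite and not infinitesimal. Scales are ordered by magnitude.

#### 3.4.1 A linear coefficient map

The group $G=\operatorname{Hom}(\mathbb Q,\mathbb R/\mathbb Z)$ is a $\mathbb Q$-vector space under $(af)(s)=f(as)$. Define $\beta:{}^*\mathbb R\to G$ by
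$$\beta(y)(s)=\operatorname{st}\big(sy-\lfloor sy\rfloor\big)\bmod 1 .$$
This map is $\mathbb Q$-linear, vanishes on infinitesimals, and is injective on $\mathbb R$. Choose a $\mathbb Q$-linear map $\rho:G\to\mathbb R$ with $\rho(\beta(a))=a$ for all $a\in\mathbb R$. Then
$$\operatorname{co}=\rho\circ\beta:{}^*\mathbb R\to\mathbb R$$
is $\mathbb Q$-linear and agrees with $\operatorname{st}$ on finite elements.

For $y\neq0$ define
$$m(y)=2^{\,\nu(y)-\lfloor\operatorname{co}(\nu(y))\rfloor}.$$
Since $\lfloor\operatorname{co}(\nu(y))\rfloor$ is an ordinary integer, $m(y)$ has the same scale as $y$.

Moreover, $m(y)$ depends only on that scale. Replacing $y$ by an element of the same scale changes $\nu(y)$ by an ordinary integer $j$, and it changes $\operatorname{co}(\nu(y))$ by the same $j$.

**Claim 3.8.** *Let $(I,J)\in\mathcal P$, and let $\ell,\ell'$ be rational forms with $\ell(z_I)\ne0$. Then $\ell(z_J)\neq0$ and*
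$$\operatorname{co}\frac{\ell'(z_I)}{m(\ell(z_I))}=\operatorname{co}\frac{\ell'(z_J)}{m(\ell(z_J))}.$$

*Proof.* The first assertion follows from (1) for the sign of $\ell$. Put $\nu_I=\nu(\ell(z_I))$ and $\nu_J=\nu(\ell(z_J))$. By (1), these are congruent modulo every $q$. Hence $\beta(\nu_I)=\beta(\nu_J)$, and so $e=\lfloor\operatorname{co}(\nu_I)\rfloor=\lfloor\operatorname{co}(\nu_J)\rfloor$.

The two fractions in the claim are $y_I=2^e\ell'(z_I)/2^{\nu_I}$ and $y_J=2^e\ell'(z_J)/2^{\nu_J}$. For $s\in\mathbb Q$ and $q\ge1$, apply (1) to the third kind of feature with the form $qs2^e\ell'$. It gives
$$\lfloor qsy_I\rfloor\equiv\lfloor qsy_J\rfloor\pmod q .$$
So $sy_I$ and $sy_J$ differ by less than $1/q$ modulo 1. As $q$ and $s$ are arbitrary, $\beta(y_I)=\beta(y_J)$. ∎

#### 3.4.2 Extracting a profile

Let $V$ be the $\mathbb Q$-span of $z_1,\dots,z_D$. Elements of distinct scales are linearly independent, so the nonzero elements of $V$ have $n\le D$ scales. Let $m_1>\dots>m_n$ be the values of $m$ on these scales, and define
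$$\Phi(y)=\big(\operatorname{co}(y/m_1),\dots,\operatorname{co}(y/m_n)\big)\qquad(y\in V).$$
The map $\Phi$ is $\mathbb Q$-linear. Since $\operatorname{co}$ extends $\operatorname{st}$, it has the following property.

> **(2)** If $y\in V$ has the $l$-th scale, then the first nonzero entry of $\Phi(y)$ is at position $l$ and has the sign of $y$.

Let $W\in\mathbb R^{D\times n}$ have the rows $\Phi(z_1),\dots,\Phi(z_D)$. We read a profile off $z$:

- $s_h$ is the sign of $h(z)$, and $\lambda_h$ is the index of its scale;
- $\pi_I$ is the set of indices of the scales of the nonzero elements $\ell(z_I)$, where $\ell$ ranges over rational forms.

By (2), the matrix $W$ satisfies (L1) and is strict.

**Claim 3.9.** *For $(I,J)\in\mathcal P$ we have $|\pi_I|=|\pi_J|$, and $W$ satisfies (L2).*

*Proof.* Choose forms $\ell_1,\dots,\ell_r$ such that $\ell_1(z_I),\dots,\ell_r(z_I)$ represent the scales in $\pi_I$ in decreasing order. The conditions $\ell(x)=0$ and $N|\ell(x)|<|\ell'(x)|$ are determined by signs of rational forms. By (1), they hold at $z_I$ exactly when they hold at $z_J$. Hence $\ell_1(z_J),\dots,\ell_r(z_J)$ represent all scales in $\pi_J$, again in decreasing order.

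The column of $W_I$ at the $j$-th position of $\pi_I$ is obtained by applying $\operatorname{co}$ to the entries of $z_I/m(\ell_j(z_I))$. The same holds for $J$. These two columns are equal by Claim 3.8. ∎

**Claim 3.10.** *Let $l\notin\pi_I$. If a rational form $\ell$ vanishes on the columns of $W_I$ at all positions $l'\in\pi_I$ with $l'<l$, then it vanishes on column $l$.*

*Proof.* We have $\ell(W_I)=\Phi(\ell(z_I))$. By (2), this row is zero or its first nonzero entry is at a position in $\pi_I$. That position is not before $l$ by assumption, and it is not $l$. ∎

It remains to pass from $W$ to rational matrices. For a $\mathbb Q$-linear map $\theta:\mathbb R\to\mathbb Q$, let $\theta(W)$ be obtained by applying $\theta$ to each entry. These matrices form a subspace $L$. It lies in $L_0$, because (L1) and (L2) are rational linear conditions.

To see that $L$ is stable, let $l\notin\pi_I$, and let $\ell$ be a rational form vanishing on $F_{I,l}(L)$. The maps $\theta$ have no common nonzero kernel element, so $\ell$ satisfies the hypothesis of Claim 3.10. Thus $\ell$ vanishes on column $l$ of $W_I$, and hence on column $l$ of every $\theta(W)_I$. As this holds for all such $\ell$, these columns lie in $F_{I,l}(L)$.

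Finally, some $\theta$ preserves the signs of any given finite set of nonzero reals: send a basis of their span to close rational approximations and extend linearly. So $L$ contains a strict matrix. This proves (c) and completes the proof of Theorem 3.4. ∎

### 3.5 The algorithm

Condition (c) can be tested by shrinking $L_0$ to its largest stable subspace.

> **Algorithm 1: deciding regularity**
>
> 1. Guess a profile and set $L:=L_0$.
> 2. Replace $L$ by the space of all $Z\in L$ such that column $l$ of $Z_I$ lies in $F_{I,l}(L)$, for all $I$ and all $l\notin\pi_I$.
> 3. Repeat step 2 until $L$ no longer changes.
> 4. Accept if $L$ contains a strict matrix.

**Theorem 3.11.** *Regularity of paired formulas is in $\mathsf{NP}^{\mathrm{PosSLP}}$.*

*Proof.* The spaces $F_{I,l}(L)$ are monotone in $L$. By induction, every stable space remains contained in $L$ throughout the run. The final $L$ is itself stable. So some run accepts exactly when (c) holds.

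Step 2 is executed at most $D^2+1$ times. Each execution uses polynomially many rational operations and zero tests.

In coordinates for $L$, step 4 asks whether a homogeneous system $Hw>0$ is feasible. Equivalently, it asks whether $Hw\ge\mathbf 1$ is feasible. A nonempty polyhedron has a minimal face, which is the entire solution set of some subsystem $H'w=\mathbf 1$. We guess this subsystem, compute one solution by Gaussian elimination, and test it. All arithmetic is simulated with the PosSLP oracle. ∎

### 3.6 Putting everything together

The upper bound in Theorem 1.2 follows from Lemma 3.2 and Theorem 3.11.

*Proof of Theorem 1.3.* If $\varphi,\psi$ are separable, then (a) fails for the paired formula of Lemma 3.2. Hence (b) fails, and there are separating digital labelings. To find them, we enumerate all digital labelings and test each one.

For the test we use Büchi automata that read real vectors in base 2 [5]. The relations they recognize include all LRA-definable relations. They are effectively closed under Boolean operations and projection, and their emptiness is decidable.

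The level sets of features are recognizable. Introduce variables for $|\ell(x)|$ and $\ell'(x)$, written in two's complement without an infinite tail of ones. An automaton locates the leading 1 of $|\ell(x)|$ and counts its distance from the radix point modulo $q$. It also evaluates, modulo $q$, the integer formed by the digits of $\ell'(x)$ down to that position.

It is therefore decidable whether given digital labelings separate $\varphi,\psi$, and which products of their classes meet $\varphi$. ∎

*Proof of Theorem 1.4.* Let $\Theta$ say that $\sum_iA_ix_i=0$ and that all coordinates are positive. Pair $x_1$ with each $x_i$. Condition 1 implies (a), by restricting colorings, and it follows from (e), by extending them. Condition 2 is (d). Now apply Theorems 3.4 and 3.11. ∎

*Proof of Corollary 1.5.* Eliminate quantifiers from the formula defining the edges $(x_1,\dots,x_k)$. Homogenize it with a variable $u>0$ as in Lemma 3.2, and pair $(u,x_1)$ with each $(u,x_i)$. As in that lemma, the paired formula is regular exactly when every finite coloring of $\mathbb R^d$ has a monochromatic edge. Now apply Theorem 3.11 and the equivalence of (a) and (b). ∎

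## 4 Lower bounds

The numbers in Algorithm 1 may have exponentially many bits. We now show that the PosSLP oracle is needed for more than convenience, because equality of colors can simulate multiplication.

### 4.1 Regularity

**Lemma 4.1.** *Regularity of paired formulas is $\mathsf{NP}^{\mathrm{PosSLP}}$-hard under polynomial-time many-one reductions.*

*Proof.* Fix a nondeterministic polynomial-time machine with a PosSLP oracle, and an input. The Cook–Levin construction gives a Boolean formula $\Omega$ describing an accepting run in which the oracle answers are guessed. We reserve gates $g_0,\dots,g_m$ for the queries, with $g_0=1$, and add two kinds of Boolean variables.

- There is a selector for each instruction $g_h:=g_i\circ g_j$, where $i,j<h$ and $\circ\in\{+,-,\times\}$.
- There is a variable $\mathrm{pos}_h$ for each gate.

We extend $\Omega$ to require that exactly one instruction is selected for each $h\ge1$. It also requires that the gates reserved for each query spell out that query, and that the guessed answer equals the variable $\mathrm{pos}_h$ of its output gate.

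A satisfying assignment determines gate values $w_0=1,w_1,\dots,w_m$. The machine accepts exactly when some satisfying assignment has $\mathrm{pos}_h\Leftrightarrow w_h>0$ for all $h$.

**Construction.** For each gate, take real variables $p_h,q_h$. Require $p_h>0$ for all $h$, and $q_0=p_0$. In $\Omega$, replace $\mathrm{pos}_h$ by $q_h>0$, and replace every other Boolean variable by $b>0$ for a fresh real variable $b$.

For $i<h$ and $\varepsilon\in\{1,2\}$, take variables $s^\varepsilon_{ih},t^\varepsilon_{ih}$, and pair
$$(p_i,q_i)\quad\text{with}\quad(p_i+s^\varepsilon_{ih},\ q_i+t^\varepsilon_{ih}).\tag{3}$$
The two sums are named by further variables. Finally, each selector implies the following equations.

- For $g_h:=g_i\pm g_j$, they are $s^1_{ih}=s^2_{jh}=p_h$ and $q_h=t^1_{ih}\pm t^2_{jh}$.
- For $g_h:=g_i\times g_j$, they are $s^1_{ih}=p_h$, $s^2_{jh}=t^1_{ih}$ and $q_h=t^2_{jh}$.

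**Regularity implies acceptance.** Let $K$ be the finite set of all values that gates can take under any selection of instructions. Color $(p,q)$ by the set $\{w\in K:q=wp\}$, and take a matched solution. It determines a satisfying assignment of $\Omega$, and hence values $w_h$.

We claim that $q_h=w_hp_h$ for all $h$. This holds for $h=0$. If it holds for $i$, then both points in (3) lie on the line $q=w_ip$, so $t^\varepsilon_{ih}=w_is^\varepsilon_{ih}$. The selected equations now give the claim for $h$ by induction. Since $p_h>0$, all guessed answers are correct.

**Acceptance implies regularity.** Take an assignment describing a correct accepting run. Let $e_0,\dots,e_m$ be the unit rows of $\mathbb Q^{m+1}$. Set $p_h=e_h$ and $q_h=w_he_h$, and set each $b$ to $\pm e_0$ according to the assignment.

Put $t^\varepsilon_{ih}=w_is^\varepsilon_{ih}$, where $s^\varepsilon_{ih}$ is the multiple of $e_h$ prescribed by the selected instruction, or zero if none is prescribed. This matrix solves the formula. Since $i<h$, both matrices in (3) have the single column $(1,w_i)^{\mathrm T}$ as their column basis. So it is a witness, and Theorem 3.4 applies. ∎

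### 4.2 Variable separability

**Lemma 4.2.** *Regularity reduces in polynomial time to inseparability of quantifier-free formulas.*

*Proof.* Let $\mathcal P=\{(I_1,J_1),\dots,(I_k,J_k)\}$. Take blocks of variables $z,a_1,\dots,a_k$, and put
$$\varphi:=\Theta(z)\wedge\bigwedge_i a_i=z_{I_i},\qquad \psi:=\bigwedge_i a_i=z_{J_i}.$$

Suppose that $(\Theta,\mathcal P)$ is regular, and let labelings of the blocks be given. Take a solution $z$ matched for their common refinement. Then $(z,z_{I_1},\dots,z_{I_k})\models\varphi$ and $(z,z_{J_1},\dots,z_{J_k})\models\psi$ have equal labels.

Conversely, suppose that $\varphi,\psi$ are inseparable, and let $c$ be a coloring. Label each block $a_i$ by $c$, and label the block $z$ by $(c(z_{J_i}))_i$. There are models of $\varphi$ and $\psi$ with equal labels. If $z$ and $z'$ are their first blocks, then $z$ solves $\Theta$ and
$$c(z_{I_i})=c(z'_{J_i})=c(z_{J_i})$$
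for all $i$. So $z$ is matched. ∎

Lemmas 4.1 and 4.2 complete the proof of Theorem 1.2.

## 5 Conclusions and future work

Separability in LRA has exactly one kind of obstruction: a solution in matrices whose paired blocks share a column basis. When this obstruction is absent, finitely many signs and digits provide a separator. Several questions remain open.

- *Fix the number of blocks.* Our hardness proof uses unboundedly many blocks. We do not know whether the problem for two blocks is in coNP.
- *Bound the size of separators.* Theorem 1.3 finds a separator by enumeration and gives no explicit bound on the number of labels.
- *Treat nonlinear arithmetic.* With arbitrary factors, that problem contains partition regularity of polynomial equations over $\mathbb R$. Our completeness proof uses linearity essentially.

## References

1. E. Allender, P. Bürgisser, J. Kjeldgaard-Pedersen, P. B. Miltersen. On the complexity of numerical analysis. *SIAM J. Comput.* 38, 2009.
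2. P. Barceló, D. Figueira, R. Morvan. Separating automatic relations. MFCS 2023. arXiv:2305.08727.
3. V. Bergelson, J. H. Johnson, J. Moreira. New polynomial and multidimensional extensions of classical partition results. *J. Combin. Theory Ser. A* 147, 2017.
4. P. Bergsträßer, M. Ganardi, A. W. Lin, G. Zetzsche. Ramsey quantifiers in linear arithmetics. POPL 2024. arXiv:2311.04031.
5. B. Boigelot, S. Rassart, P. Wolper. On the expressiveness of real and integer arithmetic automata. ICALP 1998.
6. J. Byszewski, E. Krawczyk. Rado's theorem for rings and modules. *J. Combin. Theory Ser. A* 180, 2021.
7. S. Cosmadakis, G. Kuper, L. Libkin. On the orthographic dimension of definable sets. *Inform. Process. Lett.* 79, 2001.
8. W. Deuber. Partitionen und lineare Gleichungssysteme. *Math. Z.* 133, 1973.
9. M. Di Nasso, L. Luperi Baglini. Ramsey properties of nonlinear Diophantine equations. *Adv. Math.* 324, 2018.
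10. R. L. Graham, K. Leeb, B. L. Rothschild. Ramsey's theorem for a class of categories. *Adv. Math.* 8, 1972.
11. M. Hague, A. W. Lin, P. Rümmer, Z. Wu. Monadic decomposition in integer linear arithmetic. IJCAR 2020. arXiv:2004.12371.
12. A. W. Hales, R. I. Jewett. Regularity and positional games. *Trans. Amer. Math. Soc.* 106, 1963.
13. N. Hindman, I. Leader. Partition regular inequalities. *European J. Combin.* 19, 1998.
14. K. Leeb. A full Ramsey-theorem for the Deuber-category. In *Infinite and Finite Sets*, North-Holland, 1975.
15. L. Libkin. Variable independence for first-order definable constraints. *ACM Trans. Comput. Log.* 4, 2003.
16. A. Mayorov. Variable independence in linear real arithmetic. arXiv:2307.09499, 2023.
17. R. Rado. Studien zur Kombinatorik. *Math. Z.* 36, 1933.
18. E. Rojas Collins, C. Köcher, G. Zetzsche. The complexity of separability for semilinear sets and Parikh automata. arXiv:2410.00548.
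19. J. H. Spencer. Ramsey's theorem for spaces. *Trans. Amer. Math. Soc.* 249, 1979.
20. E. G. Straus. A combinatorial theorem in group theory. *Math. Comp.* 29, 1975.
21. I. Tomon. Ramsey properties of semilinear graphs. arXiv:2102.12464.
22. M. Veanes, N. Bjørner, L. Nachmanson, S. Bereg. Monadic decomposition. *J. ACM* 64, 2017.

## A Proof of the Echelon Ramsey Theorem 3.6

### A.1 Intuition

We adapt Spencer's proof [19] of the theorem for finite fields. First we make the color insensitive to the entries of non-pivot columns, one column at a time. Then Ramsey's theorem makes it insensitive to the positions of the pivots.

The first step uses the Hales–Jewett theorem [12]: for every finite alphabet $\Lambda$ and every number of colors, there is $m$ such that each coloring of $\Lambda^m$ has a monochromatic line. A *line* is a family $\{w(\lambda):\lambda\in\Lambda\}$ of words that carry $\lambda$ on a fixed nonempty set of positions and fixed letters elsewhere.

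### A.2 Rigorous proof

**Claim A.1.** *Theorem 3.6 holds with the weaker conclusion that $\chi(RS)$ depends only on $\operatorname{piv}(R)$.*

*Proof.* We use induction on $n$. For $n=0$, take $N=0$.

Let $\mathcal R\subseteq\mathcal E_{n+1}$ be finite. Each $R\in\mathcal R$ has one of two forms, with $R'\in\mathcal E_n$.

- If the last column is not a pivot, then $R=(R'\mid v)$.
- If the last column is a pivot, then $R$ is the block diagonal matrix $R'\oplus1$.

Let $\mathcal R'$ be the set of these matrices $R'$. Apply the induction hypothesis to $\mathcal R'$ and $\kappa^2$ colors, and obtain $N'$ and $\mathcal S'$.

Each product $R'S'$ with $R'\in\mathcal R'$ and $S'\in\mathcal S'$ has full row rank by (E3). So there is a finite set $\Lambda\subseteq\mathbb Q^{N'}$ of columns, containing $0$, such that
$$\text{for all }(R'\mid v)\in\mathcal R\text{ and }S'\in\mathcal S'\text{ there is }\lambda\in\Lambda\text{ with }R'S'\lambda=v.\tag{4}$$
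Take $m$ from the Hales–Jewett theorem for $\Lambda$ and $\kappa^{|\mathcal R'||\mathcal S'|}$ colors, and put $N=N'+m$. A word $w\in\Lambda^m$ defines the matrix $Y_w=(\mathrm{Id}_{N'}\mid w)\in\mathcal E_N$.

Given a line, put $Y=Y_{w(0)}$. Let $\delta\in\mathbb Q^N$ be the indicator row of the columns that carry the variable letter. Then
$$Y_{w(\lambda)}=Y+\lambda\delta,\qquad U:=\begin{pmatrix}Y\\ \delta\end{pmatrix}\in\mathcal E_N .$$
The matrix $U$ is in reduced echelon form because $Y$ vanishes on those columns. Let $\mathcal S$ be the finite set of all matrices $(S'\oplus1)U$, over all lines and all $S'\in\mathcal S'$.

Now let $\chi$ be given. Color each word $w$ by the list of all colors $\chi(R'S'Y_w)$ with $R'\in\mathcal R'$ and $S'\in\mathcal S'$. Fix a monochromatic line, with its matrices $Y,\delta,U$. Color $T\in\mathcal E_{N'}$ by
$$\chi'(T)=\big(\chi(TY),\ \chi((T\oplus1)U)\big).$$
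By induction, there is $S'\in\mathcal S'$ such that $\chi'(R'S')$ depends only on $\operatorname{piv}(R')$. Put $S=(S'\oplus1)U$.

**Case 1:** $R=(R'\mid v)$. With $\lambda$ from (4),
$$RS=R'S'Y+v\delta=R'S'(Y+\lambda\delta)=R'S'Y_{w(\lambda)} .$$
Since the line is monochromatic, $\chi(RS)=\chi(R'S'Y)$. This is the first component of $\chi'(R'S')$.

**Case 2:** $R=R'\oplus1$. Then $RS=(R'S'\oplus1)U$, so $\chi(RS)$ is the second component of $\chi'(R'S')$.

The set $\operatorname{piv}(R)$ determines both the case and $\operatorname{piv}(R')$. Hence it determines $\chi(RS)$. ∎

We now prove Theorem 3.6. By Ramsey's theorem there is $n'$ with the following property. For every $\kappa$-coloring of the subsets of $[n']$, some $n$-element set $H$ is *homogeneous*, meaning that its subsets of equal size have equal colors.

For an $n$-element set $H\subseteq[n']$, let $D_H\in\mathcal E_{n'}$ have as its rows the unit vectors indexed by $H$. Apply Claim A.1 to the finite family
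$$\mathcal R^*=\{RD_H: R\in\mathcal R,\ H\subseteq[n'],\ |H|=n\},$$
and obtain $N$ and $\mathcal S^*$. Let $\mathcal S$ consist of all products $D_HS^*$ with $S^*\in\mathcal S^*$.

Given $\chi$, choose $S^*$ as in Claim A.1. Color a set $P\subseteq[n']$ by $\chi(TS^*)$, where $T\in\mathcal R^*$ has $\operatorname{piv}(T)=P$. If there is no such $T$, color $P$ arbitrarily. This is well defined by the choice of $S^*$.

Let $H$ be homogeneous for this coloring, and put $S=D_HS^*$. For $R\in\mathcal R$, the color $\chi(RS)$ is the color of $\operatorname{piv}(RD_H)$. By (E3), this is a subset of $H$ whose size is the number of rows of $R$. So $\chi(RS)$ depends only on that number. ∎
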